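\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm,enumerate}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\core}{\mathcal{C}}
\newcommand{\dom}{\mathscr{D}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\kv}{\mathbf{k}}
\newcommand{\qv}{\mathbf{q}}
\newcommand{\av}{\mathbf{a}}
\newcommand{\psiv}{\bm{\psi}}
\newcommand{\phiv}{\bm{\phi}}
\newcommand{\fv}{\bm{f}}
\newcommand{\gv}{\bm{g}}
\newcommand{\HP}{H_{\mathrm{P}}}
\newcommand{\HF}{H_{\mathrm{P}}^{(\mathrm{F})}}
\newcommand{\QF}{Q_{\mathrm{P}}^{(\mathrm{F})}}
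\newcommand{\HB}{H_{\mathrm{P}}^{(E,\beta)}}
\newcommand{\QB}{Q_{\mathrm{P}}^{(E,\beta)}}
\newcommand{\ip}[2]{\langle #1 \,|\, #2\rangle}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\slim}{s-lim}

\title[Aharonov-Bohm Pauli Hamiltonians: a short proof]{A short proof of the classification of Pauli Hamiltonians with an Aharonov-Bohm flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Borrelli, Correggi and Fermi describing the self-adjoint realizations of the Aharonov-Bohm Pauli operator and their quadratic forms. The forms turn out to be the Robin forms of a single first-order operator, and the whole theorem follows from one Green identity. We then derive the resolvent, the spectrum and asymptotic completeness for all realizations at once, and we exclude embedded eigenvalues.
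\end{abstract}

\maketitle

\section{Introduction}

A planar particle of spin $1/2$ in the field of an infinitely thin solenoid is governed by the Pauli operator
\begin{equation}\label{eq:Pauli}
	\HP=\big(\bm{\sigma}\cdot(-i\nabla+\mathbf{A})\big)^2,\qquad
	\mathbf{A}(\xv)=\alpha\,\frac{(-x_2,x_1)}{|\xv|^2},
\end{equation}
where $\bm{\sigma}=(\sigma_1,\sigma_2)$ collects the first two Pauli matrices and $\alpha\in(0,1)$ is the Aharonov-Bohm (AB) flux parameter. On smooth spinors with compact support away from the origin, $\HP$ is symmetric and has many self-adjoint extensions. Borrelli, Correggi and Fermi classified them through explicit quadratic forms \cite[Thm.~2.3]{BCF24}, and based on this a spectral and scattering analysis of the model.

Their proof of the classification has several separate parts. The forms are defined with an auxiliary parameter $\lambda$, which is shown to be irrelevant by evaluating three boundary integrals. Closedness is referred to \cite{CO18}. That no extension is missing is deduced from the theory of \cite{Po01,Po08}, whose operators are matched with the forms through estimates on the Friedrichs Green function. For a spinless particle, the extensions had been found by von Neumann's method in \cite{AT98,DS98}. The most economical treatment we know is that of \cite{PR11}. It combines a description of the minimal operator domain with the theory of boundary triples, and it yields the operators but not their forms. All these approaches are compared in \cite{F24}.

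We show that none of this machinery is needed. For a suitable first-order operator $D$, the forms of \cite{BCF24} are simply
\[
	\|D\psiv\|^2+\qv^*\beta\,\qv ,
\]
where $\qv\in\CC^4$ is the boundary value of $\psiv$ at the origin, while the trace in their boundary condition is the boundary value of $D\psiv$. So $\lambda$ is absent from the start, and one integration by parts does the rest. Applied to a defect function, it identifies the forms and shows that they are closed. Applied to a general spinor, it gives the boundary condition. Applied within an arbitrary self-adjoint extension, it produces the matrix $\beta$. Beyond elementary analysis, the proof (\S\ref{sec:green} and \S\ref{sec:forms}) uses only the representation theorem for closed forms, the leading asymptotics of the modified Bessel functions and one recurrence relation.

The factorization behind $D$ is classical, and its operator theory for a single Bessel operator is developed in \cite{BDG11,DG21}. The works closest in method to ours are those of Warnick \cite{Wa13} and Gannot \cite{Ga18}, where the first-order factor, called a twisted derivative, is used to pose Dirichlet and Robin problems on anti-de Sitter spacetimes. Our two boundary maps are theirs, up to normalization. Forms of general scalar Sturm-Liouville operators are described in a similar spirit in \cite{BGHNS25}, and the orthogonal splitting in \S\ref{sec:forms} is the one familiar from Birman-Krein-Vishik theory. Our contribution is to recognize this structure in the forms of \cite{BCF24}, which couple channels of different orders, and to obtain the entire classification from it. No result of the works mentioned so far is used in the proofs.

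In \S\ref{sec:krein} and \S\ref{sec:scatt} we also recover the theorems of \cite{BCF24} on the resolvent, the spectrum and asymptotic completeness. We do so without trace class methods, weighted resolvent estimates or the known scattering theory of the Friedrichs realization \cite{Ru83}. Completeness is deduced from existence by counting spectral multiplicities, a classical device for central potentials (cf.\ \cite{DS76}). We do not revisit the other topics of \cite{BCF24}, namely explicit eigenfunctions and amplitudes, resonances, symmetries and the Dirac operator.

\section{Main Results}

Let $\HH:=L^2(\R^2;\CC^2)$, with scalar product antilinear in the first entry, and let $\HP$ have domain $\core:=C_c^\infty(\R^2\setminus\{\mathbf{0}\};\CC^2)$. A \emph{channel} is a pair $j=(s,\ell)\in\{\uparrow,\downarrow\}\times\Z$, and its \emph{order} is $\nu_j:=|\ell+\alpha|$. The expansion
\[
	\psi_s(r,\vartheta)=\sum_{\ell\in\Z}\psi_{(s,\ell)}(r)\,\frac{e^{i\ell\vartheta}}{\sqrt{2\pi}}
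\]
identifies $\HH$ with $\bigoplus_j\hh$, where $\hh:=L^2((0,\infty),r\,\diff r)$. The four channels with $\ell\in\{0,-1\}$ have order $\alpha$ or $1-\alpha$. We call them \emph{critical} and use them to label the coordinates of $\CC^4$. All other channels have order larger than $1$.

The magnetic field vanishes away from the origin, so $\HP$ acts in a channel of order $\nu$ as
\begin{equation}\label{eq:fact}
	h_\nu:=-\partial_r^2-\frac1r\,\partial_r+\frac{\nu^2}{r^2}=-\,d_{1-\nu}\,d_\nu,
	\qquad d_\nu:=\partial_r+\frac{\nu}{r}.
\end{equation}
Here $-d_{1-\nu}$ is the formal adjoint of $d_\nu$ in $\hh$. Derivatives are always distributional on $(0,\infty)$. Testing one channel at a time shows that $\HP^*\psiv=(h_{\nu_j}\psi_j)_j$, with domain the set of all $\psiv\in\HH$ for which this sequence lies in $\HH$.

\subsection{Friedrichs extension}

Consider the maximal, hence closed, first-order operator
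\[
	D\psiv:=(d_{\nu_j}\psi_j)_j,\qquad
	\dom(D):=\big\{\psiv\in\HH\ \big|\ (d_{\nu_j}\psi_j)_j\in\HH\big\}.
\]
By \eqref{eq:fact}, for $\psiv\in\core$ we have
\[
	\|(-i\nabla+\mathbf{A})\psiv\|^2=\ip{\psiv}{\HP\psiv}=\|D\psiv\|^2 .
\]
The Friedrichs form $\QF$ is by definition the closure of this form. Thus $\dom[\QF]$ is the closure of $\core$ in the graph norm of $D$, and $\QF[\psiv]=\|D\psiv\|^2$ there. The associated operator $\HF$ is a non-negative self-adjoint extension of $\HP$. We assume nothing else about it.

\subsection{Self-adjoint extensions}

For $\re\kappa>0$ define $\GG_\kappa:\CC^4\to\HH$ and the $4\times4$ matrix $L(\kappa)$ by
\[
	(\GG_\kappa\qv)_j(r):=q_j\,\kappa^{\nu_j}K_{\nu_j}(\kappa r),\qquad
	L(\kappa):=\frac{\pi}{2\sin(\pi\alpha)}\,\mathrm{diag}\big(\kappa^{2\nu_j}\big).
\]
Powers are principal, $K_\nu$ is the modified Bessel function of the second kind, and $q_j:=0$ if $j$ is not critical. With $c_\nu:=2^{\nu-1}\Gamma(\nu)$, we introduce two boundary values $\gamma\psiv,\tau\psiv\in\CC^4$. For a critical channel $j$ of order $\nu$,
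\begin{equation}\label{eq:traces}
	(\gamma\psiv)_j:=\frac{1}{c_\nu}\lim_{r\to0^+}r^{\nu}\psi_j(r),\qquad
	(\tau\psiv)_j:=c_\nu\lim_{r\to0^+}r^{1-\nu}(d_\nu\psi_j)(r).
\end{equation}
We shall prove that $\gamma$ is defined on $\dom(D)$, and $\tau$ on $\dom(\HP^*)\subset\dom(D)$. Since $r^{1-\nu}d_\nu=r^{-\nu}(\nu+r\partial_r)$, the restriction of $\tau$ to $\dom(\HF)$ is exactly the trace used in \cite{BCF24}.

Let $E$ be a subspace of $\CC^4$, $P$ the orthogonal projection onto it, and $\beta$ a Hermitian operator on $E$. For $\lambda>0$ set
\begin{gather}
	\dom\big[\QB\big]:=\big\{\psiv=\phiv_\lambda+\GG_\lambda\qv\ \big|\ \phiv_\lambda\in\dom[\QF],\ \qv\in E\big\},\label{eq:Qdom}\\
	\QB[\psiv]:=\QF[\phiv_\lambda]-\lambda^2\|\psiv\|^2+\lambda^2\|\phiv_\lambda\|^2+\qv^*\big(L(\lambda)+\beta\big)\qv.\label{eq:Q}
\end{gather}
For $E=\CC^4$ this is the form $Q_{\mathrm{P}}^{(\beta)}$ of \cite{BCF24}. Finally, put
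\[
	M(\kappa):=PL(\kappa)|_E+\beta\ :\ E\to E.
\]

\begin{theorem}[Classification of the extensions]\label{thm:main}
\mbox{}\\
Let $\alpha\in(0,1)$ and $\lambda>0$.
\begin{enumerate}[i)]
\item For every $(E,\beta)$, the form $\QB$ is well defined, independent of $\lambda$, closed and bounded from below. Indeed,
\begin{equation}\label{eq:Robin}
\begin{gathered}
	\dom\big[\QB\big]=\{\psiv\in\dom(D)\mid\gamma\psiv\in E\},\\
	\QB[\psiv]=\|D\psiv\|^2+(\gamma\psiv)^*\beta\,\gamma\psiv .
\end{gathered}
\end{equation}
\item The associated self-adjoint operator $\HB$ is the restriction of $\HP^*$ defined by
\begin{equation}\label{eq:bc}
	\gamma\psiv\in E,\qquad P\tau\psiv=\beta\,\gamma\psiv .
\end{equation}
Equivalently, its domain consists of the spinors $\psiv=\phiv_\lambda+\GG_\lambda\qv$ with
\begin{equation}\label{eq:Hdom}
	\phiv_\lambda\in\dom\big(\HF\big),\qquad \qv\in E,\qquad M(\lambda)\qv=P\tau\phiv_\lambda,
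\end{equation}
and $\big(\HB+\lambda^2\big)\psiv=\big(\HF+\lambda^2\big)\phiv_\lambda$.
\item The map $(E,\beta)\mapsto\HB$ is a bijection onto the set of all self-adjoint extensions of $\HP$.
\end{enumerate}
\end{theorem}

\begin{remark}[Infinite values of $\beta$]
\mbox{}\\
For $E=\CC^4$ the last condition in \eqref{eq:Hdom} reads $(L(\lambda)+\beta)\qv=\tau\phiv_\lambda$, and i), ii) give the corresponding items of \cite[Thm.~2.3]{BCF24}. Item iii) is stated there for Hermitian $4\times4$ matrices, with infinite values admitted informally afterwards \cite[Rem.~2.5]{BCF24}. They are indispensable: no finite matrix gives $\HF$, which corresponds to $E=\{0\}$. The customary parameter $E$ (see \cite{Po08,PR11,F24}) makes the convention precise, as ``$\beta=+\infty$ on $E^\perp$''. In fact, by \eqref{eq:Robin}, the forms with matrices $\beta P+t(1-P)$ tend, as $t\to+\infty$, to $\QB$ on its domain and to $+\infty$ elsewhere.
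\end{remark}

\subsection{Spectral and scattering properties}

In the next three statements $H:=\HB$ is an arbitrary self-adjoint extension of $\HP$.

\begin{theorem}[Resolvent]\label{thm:res}
\mbox{}\\
Let $\re\kappa>0$. Then Theorem~\ref{thm:main}~ii) holds with $\kappa$ in place of $\lambda$, and $\ker(H+\kappa^2)=\GG_\kappa\ker M(\kappa)$. If $M(\kappa)$ is invertible, as is the case for $\kappa\notin\R$, then $-\kappa^2\notin\sigma(H)$ and
\begin{equation}\label{eq:Krein}
	(H+\kappa^2)^{-1}=\big(\HF+\kappa^2\big)^{-1}+\GG_\kappa\,M(\kappa)^{-1}P\,\GG_{\bar\kappa}^{\,*}.
\end{equation}
Moreover, $\GG_{\bar\kappa}^{\,*}=\tau\big(\HF+\kappa^2\big)^{-1}$.
\end{theorem}

\begin{theorem}[Spectrum]\label{thm:spec}
\mbox{}\\
One has $\sigma_{\mathrm{ac}}(H)=[0,\infty)$ and $\sigma_{\mathrm{sc}}(H)=\varnothing$. The eigenvalues of $H$ are exactly the numbers $-\lambda^2$ with $\lambda>0$ and $\ker M(\lambda)\neq\{0\}$. Counted with multiplicity, there are as many of them as there are negative eigenvalues of $\beta$.
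\end{theorem}

\begin{theorem}[Scattering]\label{thm:scatt}
\mbox{}\\
Let $H_0:=-\Delta$ on $H^2(\R^2;\CC^2)$. The wave operators
\[
	\Omega_\pm:=\slim_{t\to\pm\infty}e^{itH}e^{-itH_0}
\]
exist and are asymptotically complete: their ranges equal the orthogonal complement of the eigenvectors of $H$. In particular, $\Omega_+^*\Omega_-$ is unitary on $\HH$.
\end{theorem}

\begin{remark}[Comparison with earlier statements]
\mbox{}\\
In the notation of \cite{BCF24}, $z=-\kappa^2$, $\Lambda(z)=L(\kappa)-L(1)$ and $\Theta=L(1)+\beta$. The three theorems above then contain Theorems 2.7, 2.12, 2.16 and 2.17 of that paper. Theorem~\ref{thm:spec} also rules out eigenvalues in $[0,\infty)$, a point left aside in \cite[Rem.~2.19]{BCF24}. The eigenvalue count and the invertibility argument of \S\ref{sec:krein} have spinless counterparts in \cite[\S3]{PR11}.
\end{remark}

\section{Proofs}

We first state the two standard tools on which the classification relies.

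The first is the representation theorem \cite[Thms.~VI.2.1, VI.2.6, VI.2.7]{Ka95}. A densely defined, closed, semibounded Hermitian form $Q$ determines a self-adjoint operator $H$, by the rule that $\psiv\in\dom(H)$ and $H\psiv=\fv$ if and only if $\psiv\in\dom[Q]$ and $Q[\phiv,\psiv]=\ip{\phiv}{\fv}$ for all $\phiv\in\dom[Q]$. Different forms give different operators.

The second concerns Bessel functions \cite[\S\S10.25, 10.27--10.30, 10.40]{OLBC10}. For $\nu>0$ and $\re\kappa>0$, the solutions of $(h_\nu+\kappa^2)u=0$ are spanned by $I_\nu(\kappa r)$, which grows exponentially, and $K_\nu(\kappa r)$, which decays exponentially. Furthermore,
\begin{equation}\label{eq:Bessel}
	\lim_{w\to0}w^\nu K_\nu(w)=c_\nu,\qquad K_\nu'(w)+\frac{\nu}{w}\,K_\nu(w)=-K_{1-\nu}(w).
\end{equation}

\subsection{Green's identity}\label{sec:green}

For $\nu>0$ let $W_\nu:=\{u\in\hh\mid d_\nu u\in\hh\}$, with the graph norm. The first lemma is known (see \cite{BDG11,Ga18}), and we include its proof.

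\begin{lemma}[Boundary values]\label{lem:bv}
\mbox{}\\
For $u\in W_\nu$ the limit $b_\nu u:=\lim_{r\to0^+}r^\nu u(r)$ exists, and it is zero if $\nu\geqslant1$. If $b_\nu u=0$, then $u$ lies in the closure of $C_c^\infty(0,\infty)$ in $W_\nu$.
\end{lemma}

\begin{proof}
We have $(r^\nu u)'=r^\nu d_\nu u$ and, by the Cauchy-Schwarz inequality,
\[
	\int_0^r t^\nu|d_\nu u|\,\diff t\leqslant\frac{r^\nu}{\sqrt{2\nu}}\Big(\int_0^r|d_\nu u|^2\,t\,\diff t\Big)^{1/2}=o(r^\nu)\qquad(r\to0^+).
\]
Hence the limit exists and $u(r)=r^{-\nu}b_\nu u+o(1)$. For $\nu\geqslant1$ this is compatible with $u\in\hh$ only if $b_\nu u=0$.

Suppose $b_\nu u=0$, so that $u(r)\to0$ as $r\to0^+$. Fix a smooth $\chi$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. The commutators of $d_\nu$ with the cutoffs $\chi(r/\varepsilon)$ and $1-\chi(\varepsilon r)$, applied to $u$, have norms at most
\[
	\|\chi'\|_{\hh}\sup_{0<r\leqslant2\varepsilon}|u(r)|\qquad\text{and}\qquad\varepsilon\,\|\chi'\|_\infty\|u\|_{\hh},
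\]
respectively. Both vanish as $\varepsilon\to0$. So $u$ is a limit in $W_\nu$ of $H^1$ functions with compact support in $(0,\infty)$, and these can be mollified.
\end{proof}

In particular, $\gamma$ is defined on all of $\dom(D)$.

\begin{lemma}[Defect functions]\label{lem:defect}
\mbox{}\\
For $\re\kappa>0$ one has $\ker(\HP^*+\kappa^2)=\ran\GG_\kappa\subset\dom(D)$, and
\[
	\gamma\,\GG_\kappa=1,\qquad\tau\,\GG_\kappa=-L(\kappa).
\]
\end{lemma}

\begin{proof}
A solution of $(h_\nu+\kappa^2)u=0$ in $\hh$ cannot grow exponentially, so it is a multiple of $g:=\kappa^\nu K_\nu(\kappa r)$. By \eqref{eq:Bessel}, $g\sim c_\nu r^{-\nu}$ at the origin, so $g\in\hh$ exactly when $\nu<1$. In that case $d_\nu g=-\kappa^{1+\nu}K_{1-\nu}(\kappa r)$ also lies in $\hh$, and $r^{1-\nu}d_\nu g\to-c_{1-\nu}\kappa^{2\nu}$. It remains to note that, for $\nu\in\{\alpha,1-\alpha\}$,
\[
	c_\nu c_{1-\nu}=\tfrac12\,\Gamma(\nu)\Gamma(1-\nu)=\frac{\pi}{2\sin(\pi\alpha)}.\qedhere
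\]
\end{proof}

\begin{lemma}[Green's identity]\label{lem:green}
\mbox{}\\
If $\psiv\in\dom(\HP^*)$, then $\psiv\in\dom(D)$, the limit $\tau\psiv$ exists, and
\begin{equation}\label{eq:Green}
	\ip{\phiv}{\HP^*\psiv}=\ip{D\phiv}{D\psiv}+(\gamma\phiv)^*\,\tau\psiv\qquad\text{for all }\phiv\in\dom(D).
\end{equation}
\end{lemma}

\begin{proof}
The spinor $(\HF+1)^{-1}(\HP^*+1)\psiv$ lies in $\dom(\HF)\subset\dom(D)$ and differs from $\psiv$ by an element of $\ker(\HP^*+1)$. Hence $\psiv\in\dom(D)$ by Lemma~\ref{lem:defect}.

Fix a channel $j$ of order $\nu$ and put $u:=\phi_j$, $v:=d_\nu\psi_j$. Then $v$ and $d_{1-\nu}v=-h_\nu\psi_j$ belong to $\hh$. If $\nu>1$, the identity $\ip{u}{h_\nu\psi_j}=\ip{d_\nu u}{v}$ holds for test functions $u$, and extends to all $u\in W_\nu$ by Lemma~\ref{lem:bv}.

If $\nu<1$, Lemma~\ref{lem:bv} applies also to $v\in W_{1-\nu}$, so $(\tau\psiv)_j=c_\nu b_{1-\nu}v$ exists. The function $r\bar uv$ and its derivative
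\[
	(r\bar uv)'=r\,\big(\overline{d_\nu u}\;v-\bar u\;h_\nu\psi_j\big)
\]
are integrable on $(0,\infty)$, so $r\bar uv\to0$ at infinity. At the origin, $r\bar uv=(r^\nu\bar u)(r^{1-\nu}v)$ tends to $\overline{(\gamma\phiv)_j}\,(\tau\psiv)_j$. Integrating, and then summing over all channels, we get \eqref{eq:Green}.
\end{proof}

\subsection{Quadratic forms}\label{sec:forms}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\mbox{}\\
\textsl{i)} Since $D$ is closed, $\dom(D)$ is a Hilbert space with the scalar product $\ip{\phiv}{\psiv}_\lambda:=\ip{D\phiv}{D\psiv}+\lambda^2\ip{\phiv}{\psiv}$. Taking $\psiv=\GG_\lambda\qv$ in \eqref{eq:Green} and using Lemma~\ref{lem:defect}, we find
\begin{equation}\label{eq:Riesz}
	\ip{\phiv}{\GG_\lambda\qv}_\lambda=(\gamma\phiv)^*L(\lambda)\,\qv\qquad\big(\phiv\in\dom(D),\ \qv\in\CC^4\big).
\end{equation}
As $L(\lambda)$ is invertible, $\gamma$ is continuous and $\ker\gamma$ is the orthogonal complement of $\ran\GG_\lambda$. The subspace $\core$ is dense in $\ker\gamma$: truncate to finitely many channels and apply Lemma~\ref{lem:bv} to each. Thus $\ker\gamma=\dom[\QF]$.

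Consequently every $\psiv\in\dom(D)$ has a unique decomposition $\phiv_\lambda+\GG_\lambda\qv$ with $\phiv_\lambda\in\dom[\QF]$, namely the one with $\qv=\gamma\psiv$. By Pythagoras' theorem and \eqref{eq:Riesz},
\begin{equation}\label{eq:Pyth}
	\|D\psiv\|^2+\lambda^2\|\psiv\|^2=\QF[\phiv_\lambda]+\lambda^2\|\phiv_\lambda\|^2+\qv^*L(\lambda)\,\qv .
\end{equation}
This turns \eqref{eq:Qdom} and \eqref{eq:Q} into \eqref{eq:Robin}, in which $\lambda$ does not appear.

Now choose $\lambda$ so large that $L(\lambda)\geqslant2\|\beta\|$. Then \eqref{eq:Pyth} gives $|\qv^*\beta\qv|\leqslant\frac12\|\psiv\|_\lambda^2$, whence
\[
	\tfrac12\,\|\psiv\|_\lambda^2\leqslant\QB[\psiv]+\lambda^2\|\psiv\|^2\leqslant\tfrac32\,\|\psiv\|_\lambda^2
\]
on the closed subspace $\gamma^{-1}(E)$ of $\dom(D)$. So the form is closed and bounded from below. It is densely defined, since its domain contains $\core$.

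\smallskip
\textsl{ii)} Let $\psiv\in\gamma^{-1}(E)$ and $\fv\in\HH$. The relation $\HB\psiv=\fv$ means that
\[
	\ip{D\phiv}{D\psiv}+(\gamma\phiv)^*\beta\,\gamma\psiv=\ip{\phiv}{\fv}\qquad\text{for all }\phiv\in\gamma^{-1}(E).
\]
For $\phiv\in\core$ this says that $\psiv\in\dom(\HP^*)$ and $\HP^*\psiv=\fv$. Given that, \eqref{eq:Green} reduces the condition to $(\gamma\phiv)^*(\tau\psiv-\beta\gamma\psiv)=0$. Since $\gamma\phiv$ runs over all of $E$, this is \eqref{eq:bc}.

The case $E=\{0\}$ shows that $\dom(\HF)=\dom(\HP^*)\cap\ker\gamma$. Hence, by Lemma~\ref{lem:defect}, for any $\kappa$ with $\re\kappa>0$ the elements of $\dom(\HP^*)$ are exactly the spinors $\psiv=\phiv_\kappa+\GG_\kappa\qv$ with $\phiv_\kappa\in\dom(\HF)$ and $\qv\in\CC^4$, and
\begin{equation}\label{eq:dict}
	\gamma\psiv=\qv,\quad\tau\psiv=\tau\phiv_\kappa-L(\kappa)\qv,\quad(\HP^*+\kappa^2)\psiv=\big(\HF+\kappa^2\big)\phiv_\kappa .
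\end{equation}
Inserting this in \eqref{eq:bc}, with $\kappa=\lambda$, gives \eqref{eq:Hdom} and the stated action.

\smallskip
\textsl{iii)} Each $\HB$ extends $\HP$, because $\gamma$ and $\tau$ vanish on $\core$. By \eqref{eq:Robin} and the surjectivity of $\gamma$, different pairs give different forms, hence different operators.

Let $H$ be any self-adjoint extension of $\HP$. Then $H\subset\HP^*$, and we put $E:=\gamma\,\dom(H)$. By \eqref{eq:Green},
\[
	(\gamma\phiv)^*\,\tau\psiv=\ip{\phiv}{H\psiv}-\ip{D\phiv}{D\psiv}
\]
is a Hermitian form on $\dom(H)$. It depends on $\phiv$ only through $\gamma\phiv$. Being Hermitian, it also depends on $\psiv$ only through $\gamma\psiv$. It therefore equals $(\gamma\phiv)^*\beta\,\gamma\psiv$ for a Hermitian operator $\beta$ on $E$, which means that every $\psiv\in\dom(H)$ satisfies \eqref{eq:bc}. Thus $H\subset\HB$, and equality holds because both operators are self-adjoint.
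\end{proof}

\subsection{Krein's formula}\label{sec:krein}

The operator $M(\kappa)$ is defined and continuous also for imaginary $\kappa\neq0$, and
\begin{equation}\label{eq:inv}
	M(\kappa)\text{ is invertible whenever }\re\kappa\geqslant0\text{ and }\im\kappa\neq0 .
\end{equation}
Indeed, $0<2\nu_j|\arg\kappa|<\pi$ in the critical channels, so each $\im\kappa^{2\nu_j}$ is non-zero with the sign of $\im\kappa$. Hence $\im(\qv^*M(\kappa)\qv)=\im(\qv^*L(\kappa)\qv)\neq0$ for $\qv\in E\setminus\{0\}$.

\begin{proof}[Proof of Theorem~\ref{thm:res}]
The first claim follows from \eqref{eq:bc} and \eqref{eq:dict}. So the solutions of $(H+\kappa^2)\psiv=\fv$ are the spinors $\phiv+\GG_\kappa\qv$ with
\[
	\phiv=\big(\HF+\kappa^2\big)^{-1}\fv,\qquad\qv\in E,\qquad M(\kappa)\qv=P\tau\phiv .
\]
In view of \eqref{eq:inv}, it only remains to check that $\tau\phiv=\GG_{\bar\kappa}^{\,*}\fv$. Let $\gv:=\GG_{\bar\kappa}\mathbf{c}$ with $\mathbf{c}\in\CC^4$. Applying \eqref{eq:Green} in both orders, with $\gamma\phiv=0$ and $\gamma\gv=\mathbf{c}$, we get
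\[
	\mathbf{c}^*\tau\phiv=\ip{\gv}{\HP^*\phiv}-\ip{\HP^*\gv}{\phiv}=\ip{\gv}{(\HP^*+\kappa^2)\phiv}=\ip{\gv}{\fv}.\qedhere
\]
\end{proof}

\subsection{Spectral and scattering properties}\label{sec:scatt}

Here we use some further facts from \cite[Ch.~10]{OLBC10}. The functions $I_\nu$ and $K_\nu$ are holomorphic off $(-\infty,0]$ and real on $(0,\infty)$, $I_\nu$ is bounded near $0$, and $K_\nu I_\nu'-K_\nu'I_\nu=1/w$. Moreover,
\begin{equation}\label{eq:Kinf}
	K_\nu(w)=\sqrt{\frac{\pi}{2w}}\;e^{-w}\big(1+O(|w|^{-1})\big)\qquad(|w|\to\infty,\ \re w\geqslant0).
\end{equation}

For $N\geqslant1$ let $\HH_N$ be the sum of the $n:=4N+2$ channels with $|\ell|\leqslant N$. It reduces $H_0$. It also reduces $H$, because \eqref{eq:bc} involves only critical channels.

\begin{lemma}[Spectral density]\label{lem:density}
\mbox{}\\
There is a linear map $\fv\mapsto\av_{\fv}$ from $\core\cap\HH_N$ to the continuous functions $(0,\infty)\to\CC^n$ such that the spectral measure of $H$ in the state $\fv$ equals $|\av_{\fv}(\mu)|^2\,\diff\mu$ on $(0,\infty)$.
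\end{lemma}

\begin{proof}
Let $\kappa=x-iy$ with $x,y>0$, so that $\im(-\kappa^2)=2xy$, and put $\psiv:=(H+\kappa^2)^{-1}\fv$. Writing $\nu=\nu_j$, we have
\begin{align*}
	\psi_j(r)={}&K_\nu(\kappa r)\int_0^rI_\nu(\kappa t)f_j(t)\,t\,\diff t+I_\nu(\kappa r)\int_r^\infty K_\nu(\kappa t)f_j(t)\,t\,\diff t\\
	&+q_j\,\kappa^\nu K_\nu(\kappa r),
\end{align*}
where $\qv=M(\kappa)^{-1}P\GG_{\bar\kappa}^{\,*}\fv$. Indeed, the first line solves $(h_\nu+\kappa^2)u=f_j$, is bounded near $0$ and decays exponentially. It thus defines an element of $\dom(\HP^*)\cap\ker\gamma$, which must be $(\HF+\kappa^2)^{-1}\fv$, and \eqref{eq:Krein} applies.

The components of $\GG_{\bar\kappa}^{\,*}\fv$ are $\kappa^\nu\int_0^\infty K_\nu(\kappa t)f_j(t)\,t\,\diff t$, and each $f_j$ has compact support in an interval $(0,\rho)$. So, by \eqref{eq:inv}, $\qv$ extends continuously to the set $\Sigma:=\{x\geqslant0,\ y>0\}$. It follows that the norm of $\psiv$ over $\{r<\rho\}$ stays bounded for $\kappa$ in compact subsets of $\Sigma$, and that
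\[
	\psi_j(r)=A_j(\kappa)\,K_{\nu_j}(\kappa r)\qquad(r>\rho),
\]
where $A(\kappa)\in\CC^n$ is continuous on $\Sigma$ and linear in $\fv$. By \eqref{eq:Kinf},
\[
	2xy\int_\rho^\infty|K_\nu(\kappa r)|^2\,r\,\diff r=\frac{\pi xy}{|\kappa|}\int_\rho^\infty e^{-2xr}\big(1+O(r^{-1})\big)\,\diff r\ \xrightarrow[x\to0^+]{}\ \frac{\pi}{2},
\]
locally uniformly in $y>0$. Therefore, with the same uniformity,
\[
	\tfrac1\pi\im\ip{\fv}{(H+\kappa^2)^{-1}\fv}=\tfrac{2xy}{\pi}\,\|\psiv\|^2\ \xrightarrow[x\to0^+]{}\ \tfrac12\,|A(-iy)|^2 .
\]
Stone's formula gives the claim, with $\av_{\fv}(\mu):=A(-i\sqrt\mu)/\sqrt2$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:spec} and \ref{thm:scatt}]
\mbox{}\\
\textsl{Step 1: the singular spectrum.} The spinors covered by Lemma~\ref{lem:density}, with $N$ arbitrary, are dense in $\HH$. So $H$ is purely absolutely continuous on $(0,\infty)$. Zero is not an eigenvalue, because no non-zero combination of $r^\nu$ and $r^{-\nu}$ lies in $\hh$.

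By Theorem~\ref{thm:res}, the negative spectrum consists of the eigenvalues $-\lambda^2$ with $\ker M(\lambda)\neq\{0\}$, each of multiplicity $\dim\ker M(\lambda)$. The ordered eigenvalues of $M(\lambda)$ are continuous and strictly increasing in $\lambda$. They tend to those of $\beta$ as $\lambda\to0$ and to $+\infty$ as $\lambda\to\infty$. So each of them vanishes exactly once if it starts from a negative value, and never otherwise. This gives the eigenvalue count. It also follows that $\sigma_{\mathrm{sc}}(H)=\varnothing$, and that the absolutely continuous subspace $\HH_{\mathrm{ac}}$ of $H$ is the spectral subspace of $(0,\infty)$.

\smallskip
\textsl{Step 2: existence.} We use Cook's method. Let $\fv$ belong to a single channel $(s,\ell)$ and have Fourier transform in $\core$, supported in $|\kv|\geqslant c>0$. Such spinors span a dense subspace. Put $\fv_t:=e^{-itH_0}\fv$. For $|\xv|\leqslant c|t|$, the $\kv$-gradient of the phase $\kv\cdot\xv-t|\kv|^2$ has length at least $c|t|$ on that support. Repeated integration by parts then shows that $\fv_t$ and $\nabla\fv_t$ are $O(|t|^{-m})$ for every $m$, uniformly on $|\xv|\leqslant c|t|$.

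Let $\chi=\chi(r)$ be the cutoff in the proof of Lemma~\ref{lem:bv}. Then $\|(1-\chi)\fv_t\|\to0$ as $|t|\to\infty$. Moreover, $\chi\fv_t\in\dom(H)$ by \eqref{eq:bc}, and
\[
	\Big\|\frac{\diff}{\diff t}\,e^{itH}\chi\fv_t\Big\|=\Big\|[-\Delta,\chi]\fv_t+\frac{2\ell\alpha+\alpha^2}{r^2}\,\chi\fv_t\Big\|=O(t^{-2}),
\]
as one sees by treating $r\leqslant c|t|$ and $r>c|t|$ separately. Hence the limits $\Omega_\pm$ exist. As always, they are isometries intertwining $H_0$ and $H$. In particular, $\ran\Omega_\pm\subset\HH_{\mathrm{ac}}$ and $\sigma_{\mathrm{ac}}(H)=[0,\infty)$.

\smallskip
\textsl{Step 3: completeness.} Let $\fv,\gv\in\core\cap\HH_N$, and let $u,v$ be bounded Borel functions vanishing on $(-\infty,0]$. Polarizing Lemma~\ref{lem:density}, we get
\[
	\ip{u(H)\fv}{v(H)\gv}=\int_0^\infty(u\,\av_{\fv})^*\,(v\,\av_{\gv})\,\diff\mu .
\]
The vectors $u(H)\fv$ span a dense subspace of $\HH_N\cap\HH_{\mathrm{ac}}$. So $u(H)\fv\mapsto u\,\av_{\fv}$ extends to an isometry
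\[
	U:\HH_N\cap\HH_{\mathrm{ac}}\to L^2((0,\infty);\CC^n)
\]
which turns $u(H)$ into multiplication by $u$. The Fourier transform and the substitution $\mu=|\kv|^2$ give a unitary map $U_0$ of $\HH_N$ onto the same space, with the same property for $H_0$.

Now $\Omega_\pm$ maps $\HH_N$ into $\HH_N\cap\HH_{\mathrm{ac}}$, and $U\Omega_\pm U_0^{-1}$ is an isometry of $L^2((0,\infty);\CC^n)$ commuting with multiplication by every bounded scalar function. Any bounded operator with this commutation property is multiplication by an $n\times n$ matrix function \cite[Thm.~XIII.84]{RS78}. Here the matrix is isometric almost everywhere, and hence unitary, since it is square. Thus $U\Omega_\pm U_0^{-1}$ is onto. As $U$ is injective, $\Omega_\pm\HH_N=\HH_N\cap\HH_{\mathrm{ac}}$. Letting $N\to\infty$ gives $\ran\Omega_\pm=\HH_{\mathrm{ac}}$, which by Step~1 is the orthogonal complement of the eigenvectors of $H$.
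\end{proof}

\end{document}
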